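\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\def\pf{\noindent{\it Proof.} }
\def\qed{\hfill\rule{4pt}{7pt}}
\def\MM{\mathcal M}
\def\PP{\mathcal P}
\def\val{\mathrm{val}}

\begin{document}
\parskip 6pt

\begin{center}
{\Large\bf 132-Avoiding Matchings and Set Partitions\\ Are Not P-Recursive}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} A matching or a set partition avoids the pattern 132 if no arc covers two crossing arcs. For the other five patterns of length three, which include the 3-nesting and the 3-crossing, the generating functions are known to be D-finite. Bloom and Elizalde asked for the generating functions in the remaining case. We prove that neither of them is D-finite. More precisely, both counting sequences are at most $\gamma^n n^{-c\log\log n}$, where $\gamma$ is the respective growth rate. The proof goes through an intermediate structure of strips, which are arc diagrams with unmatched points.

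\noindent{\sc Key words}: pattern avoidance, matching, set partition, crossing, nesting, P-recursive sequence, D-finite series.

\noindent{\sc AMS Mathematical Subject Classifications}: 05A15, 05A16, 05A18.

\section{Introduction}

This paper determines which patterns of length three in matchings and set partitions lead to D-finite generating functions. We begin with the definitions.

A set partition of $[n]=\{1,\ldots,n\}$ is drawn by joining consecutive elements of each block by an arc. A {\em matching} is a partition whose blocks all have two elements. An arc $(i,j)$ with $i<j$ has {\em opener} $i$ and {\em closer} $j$. If $i<i'<j<j'$, then $(i,j)$ and $(i',j')$ {\em cross}. If $i<i'<j'<j$, then $(i,j)$ {\em covers} $(i',j')$, and the two arcs are {\em nested}.

Following \cite{BE}, a partition {\em contains} a permutation $\tau$ of $[k]$ if there are points $i_1<\cdots<i_{2k}$ such that $(i_a,i_{2k+1-\tau(a)})$ is an arc for every $a$. Otherwise it {\em avoids} $\tau$. Thus 123 is the 3-nesting, 321 is the 3-crossing, and 132 is a {\em covered crossing}, that is, two crossing arcs covered by a third. Let $\MM_n(\tau)$ and $\PP_n(\tau)$ be the sets of $\tau$-avoiding matchings of $[2n]$ and partitions of $[n]$. A sequence is {\em P-recursive} if it satisfies a linear recurrence with polynomial coefficients. Equivalently, its generating function is {\em D-finite}.

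Chen et al.\ \cite{Chen} showed that $k$-nonnesting and $k$-noncrossing partitions are equinumerous, and Krattenthaler \cite{Kra} explained this by growth diagrams for fillings of Ferrers shapes. Yan \cite{Yan} used these diagrams to construct a bijection between 3-nonnesting partitions and 210-avoiding ascent sequences. By \cite{BWX,SW}, see also \cite{Jel}, the patterns of length three fall into the classes
$$\{123,321,213\},\qquad \{231,312\},\qquad \{132\},$$
and the numbers $|\MM_n(\tau)|$ and $|\PP_n(\tau)|$ depend only on the class of $\tau$. For the first class they are P-recursive, by Gouyou-Beauchamps \cite{GB} and by Bousquet-M\'elou and Xin \cite{BX}. For the second class, Bloom and Elizalde \cite{BE} obtained algebraic generating functions. They left the third class open.

\begin{problem}[\cite{BE}]\label{prob}
Find the generating functions of 132-avoiding matchings and 132-avoiding set partitions.
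\end{problem}

They suspected that the problem is hard, because a variant of it is equivalent to counting 1324-avoiding permutations. Matchings avoiding 132 together with further patterns have been studied in \cite{BE,BSS}. Our main result shows that Problem \ref{prob} has no answer of the kind found for the other patterns.

\begin{theorem}\label{main}
The limits $\mu=\lim|\MM_n(132)|^{1/n}$ and $\nu=\lim|\PP_n(132)|^{1/n}$ exist and are finite. There is $c>0$ such that, for all large $n$,
$$|\MM_n(132)|\le \mu^n n^{-c\log\log n},\qquad |\PP_n(132)|\le \nu^n n^{-c\log\log n}.$$
Neither sequence is P-recursive. Moreover, $\mu>16$ and $\nu>9$.
\end{theorem}

\begin{corollary}
Let $\tau$ be a permutation of $[3]$. The generating function of $\tau$-avoiding matchings is D-finite if and only if $\tau\ne132$. The same holds for set partitions.
\end{corollary}

The numbers 16 and 9 are the growth rates in the 3-nonnesting case. We do not determine $\mu$ or $\nu$, and we do not expect the factor $n^{-c\log\log n}$ to be sharp. For 1324-avoiding permutations, numerical work suggests a stretched exponential factor \cite{CGZ}.

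In Section 2 we divide a matching into generations and show that matchings with many generations are rare. In Section 3 we show that allowing certain unmatched points does not increase the growth rate. In Section 4 we cut a matching with few generations into two diagrams with unmatched points. Their numbers of unmatched points must satisfy about $\log n$ equations, each of which holds with probability at most a negative power of $\log n$.

Generations are an analogue of the staircase decomposition of 1324-avoiding permutations \cite{CJS,BBEP}. The insertion arguments of Section 2 are in the spirit of Kesten's pattern theorem \cite{Kes}. The passage from asymptotics to non-D-finiteness follows Garrabrant and Pak \cite{GP} and Bell and Mishna \cite{BM}.

\section{Generations and strips}

From now on all matchings avoid 132, and we write $\MM_n=\MM_n(132)$. An arc is {\em maximal} if no arc covers it. The {\em gaps} of $M\in\MM_n$ are $0,1,\ldots,2n$, where the gap $s$ lies between the points $s$ and $s+1$. An arc $(i,j)$ is {\em open} at $s$ if $i\le s<j$. We write $(s,t]$ for the set of points $\{s+1,\ldots,t\}$.

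Let $s<2n$. If some arc is open at $s$, the {\em leading arc} at $s$ is the open arc with the largest closer. Otherwise it is the arc with opener $s+1$. In both cases it is maximal. Let $R(s)$ be its closer, so that $R(s)>s$, and put $R(2n)=2n$. The map $R$ has three properties.
\begin{itemize}
\item[(R1)] $R$ is weakly increasing.
\item[(R2)] Every arc with opener at most $s$ has closer at most $R(s)$.
\item[(R3)] No two arcs contained in $(s,R(s)]$ cross.
\end{itemize}
For (R1), either $R(s)=s+1$ or the leading arc at $s$ is open at $s+1$. Property (R2) is immediate. For (R3), each such arc is the leading arc or is covered by it.

Put $s_g=R^g(0)$, and let $K$ be least with $s_K=2n$. The intervals $I_g=(s_{g-1},s_g]$, $1\le g\le K$, are the {\em generations} of $M$. The gaps of $I_g$ are $s_{g-1},\ldots,s_g$, and its leading arc is the one at $s_{g-1}$. Each generation ends with a closer, so $K\le n$. By (R2), each arc lies in one generation or joins two consecutive ones. For example, $\{(1,5),(2,3),(4,9),(6,8),(7,10)\}$ has generations $(0,5]$, $(5,9]$, $(9,10]$.

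A {\em valley} is a closer immediately followed by an opener. Inserting points never decreases the number of valleys. Fix a real number $v\ge1$ and set
$$a_n(v)=\sum_{M\in\MM_n}v^{\val(M)},$$
where $\val(M)$ is the number of valleys. By (R3), $M$ is determined by four pieces of data: its set of openers, its generations, the set of endpoints of arcs joining different generations, and the 132-avoiding permutations formed by the arcs from $I_g$ to $I_{g+1}$ for all $g$. Each has at most $4^n$ possibilities. Hence
\begin{equation}\label{crude}
a_n(v)\le(256v)^n.
\end{equation}
Concatenation gives $a_{m+n}(v)\ge a_m(v)a_n(v)$. By Fekete's lemma, $\mu_v=\lim a_n(v)^{1/n}$ exists, $1<\mu_v<\infty$, and $a_n(v)\le\mu_v^n$.

Put $y=\mu_v^{-1/2}<1$, and give $M\in\MM_n$ the {\em weight} $w(M)=y^{2n}v^{\val(M)}$. The weight of a set is the sum of the weights of its members. Thus
\begin{equation}\label{one}
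w(\MM_n)\le1\qquad\mbox{for all }n.
\end{equation}
Below, $c$ and $C$ denote positive constants that depend only on $v$ and may change from line to line.

Consider a sequence of points, each labelled opener or closer, divided into $K$ consecutive and possibly empty {\em blocks}. Some openers are joined by arcs to later closers, and each point lies on at most one arc. The points on no arc are {\em free}. We call this a {\em $K$-strip} if the following hold.
\begin{itemize}
\item[(S1)] Each arc lies in one block (an {\em inner arc}) or joins two consecutive blocks (a {\em link}). No two inner arcs cross, and there is no covered crossing.
\item[(S2)] No free point lies under an inner arc. No free opener lies between the openers of two nested links, and no free closer lies between the closers of two nested links.
\end{itemize}
Note that two nested links join the same two blocks. A matching divided into its generations is a strip without free points. The weight of a strip with $N$ points is $y^Nv^b$, where $b$ counts the valleys inside blocks.

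Let $X$ and $Y$ be $K$-strips with blocks $X_g$ and $Y_g$. Their {\em product} $XY$ has the blocks $X_1Y_1,\ldots,X_KY_K$ and the arcs of both factors.

\begin{lemma}\label{product}
The product $XY$ is a $K$-strip, and $w(XY)\ge w(X)w(Y)$.
\end{lemma}
\pf An inner arc crosses only links of its own factor, and a link is covered only by links of its own factor. Every crossing contains a link, so a covered crossing would lie in one factor. This gives (S1). Each position excluded in (S2) lies inside a single $X_g$ or $Y_g$, between points of that factor, so (S2) is inherited. The inequality follows from $v\ge1$. \qed

\begin{lemma}\label{few}
The matchings in $\MM_n$ with exactly $K$ generations have total weight at most $\sqrt{K+1}\,(1+y^2)^{-K/2}$.
\end{lemma}
\pf Let $W$ be this weight, and take two such matchings $X,Y$, divided into generations. By Lemma \ref{product}, $XY$ avoids 132. Since every generation ends with a closer, the matching $XY$ has at least $\val(X)+\val(Y)$ valleys.

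For each $g$ we select an arc that is maximal in $XY$. If the leading arc of $Y_g$ is a link, we select it. Otherwise no link of $Y$ passes over $X_g$, and we select the leading arc of $X_g$. A {\em marker} is a new arc whose endpoints lie immediately before and immediately after the closer of a selected arc. A marker covers no arc and crosses only its selected arc, which is maximal. So we may add markers for any subset of $[K]$ without creating a covered crossing.

The resulting matching determines $X$, $Y$ and the subset, by reading from left to right. Suppose that $X_1,Y_1,\ldots,X_{g-1},Y_{g-1}$ have been found and their markers removed. The last point of $X_g$ is the largest closer of an arc leaving $X_{g-1}$. If no arc leaves $X_{g-1}$, or if $g=1$, it is the partner of the next unread point. This last point carries a marker exactly when its two neighbours are joined by an arc, because no arc of $XY$ joins $X_g$ to $Y_g$. The block $Y_g$ is found in the same way.

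The results have between $2n$ and $2n+K$ arcs. Hence (\ref{one}) gives $W^2(1+y^2)^K\le K+1$. \qed

Fix an integer $A\ge16/y^2$. For $k\ge1$, call $M\in\MM_n$ {\em $k$-expanding} if $R(s+Ak)-R(s)>k$ whenever $0\le s\le 2n-Ak$.

\begin{lemma}\label{expand}
The matchings in $\MM_n$ that are not $k$-expanding have total weight at most $4n2^{-k}$. If $M$ is $k$-expanding, then for all gaps $s\le s'$ and all $j\ge0$,
\begin{equation}\label{lip}
s'-s\le A^j\big(R^j(s')-R^j(s)+2k\big).
\end{equation}
\end{lemma}
\pf Let $W$ be the weight in question. We may assume $k\le n$. For a matching that is not $k$-expanding, take the least $s$ with $R(s+Ak)-R(s)\le k$. Choose gaps $s\le u_1<\cdots<u_k<s+Ak$, in one of $\binom{Ak}{k}\ge A^k$ ways. For each $i$, insert a new arc from the gap $u_i$ to the gap $R(u_i)$. Within one gap, place the new closers in the order of $i$ and before a new opener.

By (R1) and (R2), the new arcs are maximal. By (R3), they cover no crossing. So the result lies in $\MM_{n+k}$. All new closers lie among $3k$ consecutive points, so each result arises in at most $4n\cdot8^k$ ways. Thus $WA^ky^{2k}\le4n\,8^k$ by (\ref{one}), which is the first claim.

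If $M$ is $k$-expanding, then $R(s')-R(s)\ge k\lfloor(s'-s)/(Ak)\rfloor$. Hence $s'-s\le A(R(s')-R(s))+Ak$, and iteration gives (\ref{lip}). \qed

\section{The total weight of strips}

In this section we extend (\ref{one}) to strips. The key step is to match the free points of many strips with one another. The {\em type} of a strip records, for each block, its length, its number of free openers and its number of free closers.

\begin{lemma}\label{flat}
Let $\mathcal F$ be a set of $G$-strips of one type, in which every block has exactly $h$ free openers and $h$ free closers. Then $w(\mathcal F)\le1$.
\end{lemma}
\pf Take $Z^1,\ldots,Z^r\in\mathcal F$ with $r>4G$. Say that the block $Z^p_g$ has {\em index} $g$, and place it in the {\em group} $T_{p+2g}$. Write the groups from left to right in increasing order, and write the blocks of each group in {\em decreasing} order of index. A link now goes from the block of index $g$ in some $T_j$ to the block of index $g+1$ in $T_{j+2}$.

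Join the free openers of the block of index $g$ in $T_j$ to the free closers of the block of index $G+1-g$ in $T_{j+1}$ by $h$ nested arcs, which we call {\em bridges}. Delete the free points whose partner block does not exist. This affects only the first $2G$ and the last $2G$ strips.

We claim that the resulting matching avoids 132. We use three facts.
\begin{itemize}
\item[(a)] An inner arc crosses only links of its own strip. This follows from (S1) and (S2).
\item[(b)] The bridges between two given groups are pairwise nested, by the order of the blocks.
\item[(c)] A link is covered only by links of its own strip. Indeed, suppose the link starts at index $g$. A covering arc is a link between the same two groups, starting at some index $f$. The openers give $f\ge g$, and the closers give $f+1\le g+1$.
\end{itemize}
Suppose that an arc $a$ covers two crossing arcs $b$ and $b'$. If neither of them is a bridge, then by (a) and (c) all three arcs belong to one strip, contrary to (S1).

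If $b'$ is a bridge and $b$ is not, then $b$ is a link by (a), and $a$ is a link of the same strip by (c). Either the opener of $b'$ lies between the openers of $a$ and $b$, or its closer lies between their closers. Both contradict (S2).

Finally, let both be bridges. By (b), we may assume that $b$ starts at index $g$ in $T_j$ and $b'$ starts at index $g'$ in $T_{j+1}$. Since $b'$ opens before $b$ closes, we have $g'\ge G+1-g$. The arc $a$ must be a link from some index $f$ in $T_j$ to index $f+1$ in $T_{j+2}$. As it covers both bridges, $f\ge g$ and $f+1\le G+1-g'$. These give $g+g'\le G$, a contradiction. The claim is proved.

Now fix the first $2G$ and the last $2G$ strips, and let the others vary. The position of every block is then fixed, and the bridges are exactly the arcs joining consecutive groups. So we obtain distinct matchings, all of the same size. By (\ref{one}), $w(\mathcal F)^{r-4G}$ is bounded as $r\to\infty$. \qed

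\begin{lemma}\label{type}
Every set $\mathcal T$ of $K$-strips of one type has weight at most $1$.
\end{lemma}
\pf Reading a strip $X$ backwards and exchanging openers with closers gives a strip $X^*$ of the same weight. For $X,Y\in\mathcal T$, the product $XY^*$ has equally many free openers and free closers in total, say $h$ of each.

Take $P\ge K$ such products. Pad the $p$th one with $p-1$ empty blocks in front and $P-p$ empty blocks behind, and multiply them in order. In the resulting $(P+K-1)$-strip, the blocks $K,\ldots,P$ have exactly $h$ free openers and $h$ free closers. The other $2K-2$ blocks have at most $h$ of each. Append the missing free points at the ends of these blocks, in a fixed order. This preserves (S2).

All lengths are fixed, so the construction is injective. Lemmas \ref{product} and \ref{flat} give $y^{4Kh}w(\mathcal T)^{2P}\le1$. Let $P\to\infty$. \qed

\begin{theorem}\label{strips}
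The $K$-strips with at most $N$ points have total weight at most $(N+1)\mu_v^K$.
\end{theorem}
\pf Let $U$ be this weight. Let $\Theta$ be the $K$-strip in which each block is a closer followed by an opener, and the opener of each block but the last is linked to the closer of the next block. Then $w(\Theta)\ge y^{2K}$.

Form the product $X^1\Theta X^2\Theta\cdots X^r\Theta$, where the $X^i$ are $K$-strips with at most $N$ points. The lengths of the first blocks of the $X^i$ locate the first block of each copy of $\Theta$. Following links then locates all of its blocks, and this recovers the $X^i$. So each product arises at most $(N+1)^r$ times. The products have at most $(r(N+2K)+1)^{3K}$ types. By Lemma \ref{type},
$$(Uy^{2K})^r\le(N+1)^r\big(r(N+2K)+1\big)^{3K}.$$
Take $r$th roots and let $r\to\infty$. \qed

\section{Proof of the main theorem}

Let $M\in\MM_n$ have $K$ generations. A {\em cut} of $M$ is a choice of a gap $t_g$ of $I_g$ for each $g$, such that for $g<K$:
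\begin{itemize}
\item[(C1)] every arc with opener at most $t_g$ has closer at most $t_{g+1}$;
\item[(C2)] no two arcs contained in $(t_g,t_{g+1}]$ cross.
\end{itemize}

\begin{lemma}\label{cutexists}
For every gap $t$ of $I_g$ there is a cut with $t_{g+j}=R^j(t)$ for $0\le j\le K-g$.
\end{lemma}
\pf By (R1)--(R3), these values satisfy the requirements. For $f=g-1,\ldots,1$, let $t_f$ be the largest gap of $I_f$ satisfying (C1). One exists, since $s_{f-1}$ qualifies. If $t_f=s_f$, then $(t_f,t_{f+1}]$ lies in one generation. Otherwise the point $t_f+1$ opens an arc that closes after $t_{f+1}$, and this arc covers every arc contained in $(t_f,t_{f+1}]$. In both cases (C2) holds. \qed

A cut divides $I_g$ into $X_g=(s_{g-1},t_g]$ and $Y_g=(t_g,s_g]$. Rename the blocks $X_1,Y_1,X_2,Y_2,\ldots$ as $B_1,\ldots,B_{2K}$. An arc opening in $B_j$ closes in $B_j$, $B_{j+1}$ or $B_{j+2}$, and no two arcs contained in $B_j\cup B_{j+1}$ cross. Erase the arcs from $B_j$ to $B_{j+1}$ for all $j$, keeping their endpoints as free points. Let $X$ and $Y$ be the resulting diagrams on the blocks $X_g$ and $Y_g$.

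In the example of Section 2, the cut $(3,7,10)$ erases $(1,5)$ and $(6,8)$. Then $X$ has the inner arc $(2,3)$, the link $(7,10)$ and the free openers $1,6$, while $Y$ has the link $(4,9)$ and the free closers $5,8$.

\begin{lemma}\label{halves}
The diagrams $X$ and $Y$ are $K$-strips. They determine $M$, and $w(M)\le v^{2K}w(X)w(Y)$. The pair $(X,Y)$ is {\em balanced}: for each $j$, the number of free openers in $B_j$ equals the number of free closers in $B_{j+1}$, where $B_{2K+1}$ is empty.
\end{lemma}
\pf Condition (S1) is clear. An erased arc with an endpoint under an inner arc would cross that arc inside two consecutive blocks, which is impossible. Suppose that a link $a$ covers a link $b$, both from $B_j$ to $B_{j+2}$. An erased arc that opens between their openers, or closes between their closers, has its other endpoint in $B_{j+1}$. It would cross $b$ and be covered by $a$. This proves (S2).

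The erased arcs from $B_j$ to $B_{j+1}$ do not cross, so they are nested and can be restored. Fewer than $2K$ valleys of $M$ lie between blocks. Balance is clear. \qed

A block $B$ of a strip has $|B|+1$ gaps, counting both ends. Call such a gap {\em exposed} if it lies neither under an inner arc nor between the openers of two nested links. These are exactly the places where a free opener may be inserted. Let $e(B)$ be the number of exposed gaps of $B$.

\begin{lemma}\label{rare}
Let $D,J\ge1$. Consider the matchings in $\MM_n$ that have $K$ generations and admit a cut in which at least $J$ blocks satisfy $e(B)\ge D/2$. Their total weight is at most
$$Cn^2(v\mu_v)^{2K}\big(C/\sqrt D\big)^J.$$
\end{lemma}
\pf The {\em core} of a pair of $K$-strips is obtained by deleting all free openers. The pairs with a given core arise by inserting any number of free openers into each exposed gap of the core. Inserting $i\ge1$ openers into one gap multiplies the weight by $\theta y^i$, where $\theta\in\{1,v\}$ depends only on the gap. So if a pair with the given core is chosen with probability proportional to its weight, the numbers $\xi$ inserted into the various gaps are independent. Each $\xi$ has one of two fixed laws. Both laws have finite variance and give positive probability to $0$ and to $1$.

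We need a standard anti-concentration estimate. If $S$ is a sum of $V\ge1$ such variables and $H\ge0$ is an integer, then
\begin{equation}\label{anti}
\Pr(S=H)\le C(V+H)^{-1/2}.
\end{equation}
To see this, write each law as a mixture in which a fair coin on $\{0,1\}$ is used with a fixed probability $p>0$. Given that $Q$ coins are used, any value of $S$ has probability at most $(Q+1)^{-1/2}$. Since $\mathbb E[(Q+1)^{-1}]\le1/(pV)$, we get $\Pr(S=H)\le(pV)^{-1/2}$. This proves (\ref{anti}) when $H\le2\,\mathbb ES$. When $H>2\,\mathbb ES$, we have $V\le CH$, and Chebyshev's inequality gives $\Pr(S=H)\le CV/H^2\le C/H$.

The core retains the free closers. So balance prescribes the number $H_j$ of free openers in each $B_j$. If the $j$th block of the core has $V_j$ exposed gaps, then $e(B_j)=V_j+H_j$ in every balanced pair with this core. For a core that comes from a cut as in the statement, (\ref{anti}) and independence show that balanced pairs carry at most a fraction $(C/\sqrt D)^J$ of the weight of all pairs with this core.

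Such a core has at most $2n+2K\le4n$ gaps. By Markov's inequality, at least half of the weight of all pairs with this core lies on pairs with at most $Cn$ points. Distinct cores give disjoint sets of pairs. By Theorem \ref{strips}, the pairs with all these cores have total weight at most $2(Cn+1)^2\mu_v^{2K}$. Now apply Lemma \ref{halves}. \qed

It remains to find cuts with many exposed gaps. Fix a generation $I=I_g$ of $M$. We attach to $I$ intervals $[p,q]$ of two kinds, called {\em screens}, each with a distinguished gap of $I$, its {\em anchor}.
\begin{itemize}
\item An inner arc $(p,q)$ of $I$ gives the screen $[p,q]$ with anchor $p-1$.
\item A non-maximal link opening at $q\in I$ gives the screen $[p,q]$ with anchor $q$. Here $p$ is the least opener of an arc covering this link. That arc is also a link opening in $I$.
\end{itemize}
The screen $[p,q]$ {\em hides} the gaps $p,\ldots,q-1$. Each gap is the anchor of at most two screens.

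\begin{lemma}\label{anchor}
If a screen $[p',q']$ hides the anchor of a screen $[p,q]$, then it strictly contains $[p,q]$.
\end{lemma}
\pf No screen hides its own anchor, so it suffices to prove containment.

First let $(p,q)$ be an inner arc, so that $p'<p\le q'$. If $(p',q')$ is an inner arc, then $q'>q$, since inner arcs do not cross. Otherwise $q'$ opens a link, and $q'>p$. If $q'<q$, this link crosses $(p,q)$, and both are covered by the link opening at $p'$. So again $q'>q$.

Next let $q$ open a link $b$, covered by the link $a$ that opens at $p$. Now $p'\le q<q'$. Suppose that $p'>p$. If $(p',q')$ is an inner arc, it crosses $b$ and is covered by $a$, which is impossible. Otherwise $q'$ opens a link $b'$, covered by the link $a'$ that opens at $p'$. By the minimality of $p'$, the link $a$ does not cover $b'$. So the closers occur in the order $b,a,b',a'$. In particular $a'\ne b$, whence $p'<q$. Then $a'$ covers the crossing links $b$ and $b'$, a contradiction. \qed

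For a gap $t$ of $I$, let $E(t)$ be the set of gaps $u$ of $I$ such that every screen hiding $u$ also hides $t$.

\begin{lemma}\label{poor}
{\rm(i)} Every cut with $t_g=t$ satisfies $e(X_g)+e(Y_g)\ge|E(t)|$.

\noindent{\rm(ii)} For every integer $D\ge1$, at most $(2D)^{2D+1}$ gaps $t$ of $I$ satisfy $|E(t)|\le D$.
\end{lemma}
\pf (i) We show that a non-exposed gap $u$ of $X_g$ or $Y_g$ is hidden by a screen that does not hide $t$. If $u$ lies under an inner arc of $X_g$ or $Y_g$, take the screen of that arc. Otherwise $u$ lies between the openers of two nested links of $X$ or of $Y$. Let $b$ be the covered one. Its screen $[p,q]$ hides $u$. If $b$ opens in $X_g$, then $q\le t$. If $b$ opens in $Y_g$, then every arc covering $b$ closes after $t_{g+1}$, so $p>t$ by (C1). In both cases this screen does not hide $t$.

(ii) Suppose that $|E(t)|\le D$. List the screens hiding $t$ as $S_1,\ldots,S_r$ in order of weakly decreasing length. Let $E_i$ be the set of gaps of $I$ hidden by no screen outside $\{S_1,\ldots,S_i\}$. Then $E_0\subseteq\cdots\subseteq E_r=E(t)$. By Lemma \ref{anchor}, a screen hiding the anchor of $S_{i+1}$ hides $t$ and is longer than $S_{i+1}$. So this anchor lies in $E_i$.

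It follows that $r\le2D$, and that there are at most $2D$ choices for $S_{i+1}$ once $S_1,\ldots,S_i$ are known. Finally, $t\in E_r$ leaves at most $D$ choices for $t$. The total is at most $D\sum_{r=0}^{2D}(2D)^r\le(2D)^{2D+1}$. \qed

\begin{theorem}\label{weighted}
For every $v\ge1$ there is $c>0$ such that $a_n(v)\le\mu_v^n\,n^{-c\log\log n}$ for all large $n$.
\end{theorem}
\pf Let $L=\log n$, let $\delta>0$ be a small constant, and put
$$K_0=\delta L\log L,\qquad k=\lceil L^2\rceil,\qquad D=\lfloor\sqrt L\rfloor,\qquad J=\Big\lfloor\frac{L}{4\log A}\Big\rfloor.$$
Then $A^J\le n^{1/4}$ and $(2D)^{2D+1}=n^{o(1)}$. By Lemmas \ref{few} and \ref{expand}, the matchings that have more than $K_0$ generations or are not $k$-expanding have total weight at most $Ce^{-cK_0}+4n2^{-k}$.

Let $M$ be any other matching in $\MM_n$, with $K\le K_0$ generations. Its longest generation $I_g$ has at least $2n/K_0$ points. By (\ref{lip}), every fibre of $R^j$ with $j\le J$ contains at most $3kn^{1/4}$ gaps. So for large $n$, the map $R^J$ does not send both ends of $I_g$ to $2n$. Hence $g+J\le K$.

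By Lemma \ref{poor}(ii), the number of gaps $t$ of $I_g$ such that $|E(R^j(t))|\le D$ in $I_{g+j}$ for some $0\le j<J$ is at most
$$J\,(2D)^{2D+1}\cdot3kn^{1/4}=n^{1/4+o(1)}<2n/K_0.$$
Choose a gap $t$ of $I_g$ that is not among these. Lemmas \ref{cutexists} and \ref{poor}(i) give a cut in which at least $J$ blocks satisfy $e(B)\ge D/2$.

By Lemma \ref{rare}, the total weight of all such $M$ is at most
$$CK_0n^2(v\mu_v)^{2K_0}\big(C/\sqrt D\big)^J=\exp\Big(\Big(2\delta\log(v\mu_v)-\frac1{16\log A}\Big)L\log L+O(L)\Big).$$
Choose $\delta$ so that the coefficient of $L\log L$ is negative. Adding the contributions gives $w(\MM_n)\le e^{-cL\log L}$ for large $n$. \qed

Finally we need the following consequence of the theorems of Chudnovsky--Chudnovsky, Katz and Andr\'e on $G$-functions.

\begin{theorem}[see \cite{And} and {\cite[Section 3]{BM}}]\label{G}
Let $F\in\mathbb Z[[z]]$ be D-finite with radius of convergence $0<\rho<\infty$. On some interval $(\rho-\varepsilon,\rho)$, $F$ is a finite sum of terms $(\rho-z)^\alpha\log^j(\rho-z)f(z)$, where $\alpha\in\mathbb Q$, $j$ is a nonnegative integer, and $f$ is analytic at $\rho$.
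\end{theorem}

\noindent{\it Proof of Theorem \ref{main}.} The bound for matchings is Theorem \ref{weighted} with $v=1$.

Let $p_{n,m}$ be the number of partitions in $\PP_n(132)$ with $m$ arcs. As in \cite{BE}, each of them arises uniquely from a matching in $\MM_m$ by merging some valleys into single points and then inserting singletons. Hence, for $0<z<1$,
\begin{equation}\label{transfer}
\sum_np_{n,m}z^n=\frac{a_m(1/z)}{1-z}\Big(\frac z{1-z}\Big)^{2m}.
\end{equation}
By (\ref{crude}), the sum over $m$ converges for small $z$. The numbers $|\PP_n(132)|$ are supermultiplicative, so $\nu$ exists and is finite. Since noncrossing partitions avoid 132, we have $\rho:=1/\nu\le1/4$.

Take $v=\nu$. For $0<z<\rho$ we have $a_m(v)\le a_m(1/z)$, so $\sum_ma_m(v)(z/(1-z))^{2m}$ converges. Therefore $\mu_v(\rho/(1-\rho))^2\le1$. Now (\ref{transfer}) at $z=\rho$ and Theorem \ref{weighted} give
$$p_{n,m}\rho^n\le2m^{-c\log\log m}\qquad\mbox{for large }m.$$
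On the other hand, (\ref{transfer}) at $z=1/2$, together with (\ref{crude}) and $\rho\le1/4$, gives $p_{n,m}\rho^n\le2^{9m+1-n}$. We use the first bound for $n/10<m\le n$ and the second for $m\le n/10$. Summing over $m$ proves the bound for partitions.

Let $F$ be either generating function, and now let $\rho$ denote its radius of convergence. By the bounds just proved, every derivative of $F$ is bounded on $[0,\rho)$. Suppose that $F$ is D-finite, and expand the expression in Theorem \ref{G} into terms $(\rho-z)^\beta\log^j(\rho-z)$. If a term occurred with $j>0$, or with $\beta$ not a nonnegative integer, then the dominant such term would make some derivative of $F$ unbounded. So $F$ extends analytically to $\rho$. This contradicts Pringsheim's theorem, since $F$ has nonnegative coefficients. Thus neither sequence is P-recursive.

Stankova \cite{Sta} proved that, for each prescribed set of openers, there are at least as many 132-avoiding matchings as 321-avoiding ones; see \cite[Section 1.1]{BE} for this convention. The valleys depend only on the set of openers, so the total numbers of partitions satisfy the same inequality. The numbers $|\MM_n(321)|$ and $|\PP_n(321)|$ are of order $16^nn^{-5}$ and $9^nn^{-7}$, respectively \cite{GB,BX}. Comparing these lower bounds with our upper bounds gives $\mu>16$ and $\nu>9$. \qed

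\end{document}
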